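# Shortest Common Supersequences of Random Strands at Every Batch Size

Claude

*Autonomous unpublished manuscript*

## Abstract

The time needed to synthesize a batch of DNA strands is the length of their shortest common supersequence. For $M$ random strands of length $n$, a periodic supersequence needs about $2.5n$ steps. We ask how far the optimum lies from this value, and we answer up to constant factors.

The expected optimum is $2.5n-\Theta(n/M)$ when $M\le c\sqrt n$. It is $2.5n+\Theta\big(\sqrt{n\log(M/\sqrt n)}\big)$ when $C\sqrt n\le M\le e^n$, and $2.5n\pm O(\sqrt n)$ in between. The same laws hold, with the appropriate leading constant, over every alphabet of size at least three, with or without homopolymers. In particular, the supersequence analogue of the Chvátal–Sankoff constant of $M$ strings approaches its limit at rate $\Theta(1/M)$. Binary strings behave differently: their rate is $(8/9)^{M/2}$, up to a polynomial factor. The main lower bound goes beyond the union bound over supersequences, and is proved by a one-sided chaining argument.

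## 1 Introduction

An array-based DNA synthesizer builds many strands at once. It reads a *reference strand* letter by letter, and at each step it may append the current letter to any of the strands under construction. A batch can be produced exactly when the reference is a common supersequence of its strands. In data storage the strands look random, so the basic quantity of interest is the length of the shortest common supersequence (SCS) of random strings.

Makarychev, Rácz, Rashtchian and Yekhanin [10] showed that the periodic reference $(ACGT)^*$ is nearly optimal once a batch has many more than $n$ strands. This leaves open how much can be gained by fitting the reference to the strands, and at what batch size the gain disappears. For a fixed number of strings, this is the supersequence version of the Chvátal–Sankoff problem [3, 4]. We determine the order of the gain and of the critical batch size.

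### 1.1 Problem statement

Fix the alphabet $\mathbb Z_q$; DNA is the case $q=4$. As in [10], we consider two universes.

1. *Unconstrained strands:* any letter may follow any letter. Put $r=q$.
2. *Strands without homopolymers:* consecutive letters differ. Put $r=q-1$.

In both cases $r$ letters are *allowed* after each letter. Let $\mathcal S$ consist of $M$ independent uniform strands of length $n$ from the universe. Let $\mathsf{cost}(\mathcal S)\le qn$ be the length of their SCS. A periodic reference spends on average

$$\mu:=(r+1)/2$$

steps per letter of a strand. For DNA, $\mu$ is $2.5$ or $2$. By subadditivity, the limit

$$\gamma(M):=\lim_{n\to\infty}\mathbb E\,\mathsf{cost}(\mathcal S)/n$$

exists. Throughout, $c$ and $C$ denote positive constants that depend only on $q$ and may change between occurrences. Logarithms are natural.

**Example.** For $\mathcal S=\{ACTGA,\ CGTCA\}$, the reference $(ACGT)^*$ takes 9 steps and $(TGCA)^*$ takes 12. The reference $ACGTGCA$, which changes direction once, takes 7.

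### 1.2 Main results

We first recall what is known for unconstrained DNA strands. With high probability the cost lies between $(2.5-\sqrt{21/M})n$ and $2.5n+3\sqrt{n\log\max\{M,n\}}$. It is at least $2.5n+\frac15\sqrt{n\log(M/5n)}$ when $Cn\le M\le e^{cn}$ [10, Section 3]. These bounds give the order of the deviation from $2.5n$ for $M\ge n^{1+\varepsilon}$. They do not give its sign for $M\le n$.

Our first two theorems apply to both universes.

**Theorem 1.1 (Upper bounds).** *Let $q\ge3$ and $n\ge C$.*

1. ***(Small batches)*** *For every $M\ge1$,*
$$\mathbb E\,\mathsf{cost}(\mathcal S)\le\mu n-cn/M+CM.$$
2. ***(Large batches)*** *For every $M\ge\sqrt n$,*
$$\mathbb E\,\mathsf{cost}(\mathcal S)\le\mu n+C\sqrt{n\log(eM/\sqrt n)}.$$

These bounds are attained by an explicit algorithm that builds the reference from left to right. Most of our work goes into the matching lower bounds.

**Theorem 1.2 (Lower bounds).** *Let $q\ge3$ and $n\ge C$.*

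1. ***(Small batches)*** *If $M\le\sqrt n$, then with probability at least $1-2e^{-n/M}$,*
$$\mathsf{cost}(\mathcal S)\ge\mu n-Cn/M.$$
2. ***(Large batches)*** *If $C\sqrt n\le M\le e^n$, then with probability at least $1-3e^{-\sqrt n}$,*
$$\mathsf{cost}(\mathcal S)\ge\mu n+c\sqrt{n\log(M/\sqrt n)}.$$

The cost is monotone in $M$, so the two theorems give

$$\mathbb E\,\mathsf{cost}(\mathcal S)-\mu n=\begin{cases}-\Theta(n/M),&1\le M\le c\sqrt n,\\ \pm O(\sqrt n),&c\sqrt n\le M\le C\sqrt n,\\ +\Theta\big(\sqrt{n\log(M/\sqrt n)}\big),&C\sqrt n\le M\le e^n.\end{cases}$$

In particular, $\gamma(M)=\mu-\Theta(1/M)$ for every $q\ge3$. Two letters have only one cyclic order, and this changes the answer completely.

**Theorem 1.3 (Binary strands).** *For unconstrained strands with $q=2$ and every $M\ge1$,*
$$cM^{-5/2}(8/9)^{M/2}\le\tfrac32-\gamma(M)\le CM^{-1}(8/9)^{M/2}.$$

Our bounds also settle the batch optimization problem of [10] for small batches. In this range the choice of partition affects the saving by at most a constant factor.

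**Corollary 1.4.** *Let $q\ge3$ and $M^2\log(2kM)\le cn$. Split $kM$ random strands into $k$ batches of size $M$ so as to minimize the total cost. The expected total cost is $k(\mu n-\Theta(n/M))$.*

*Proof.* For the upper bound, apply Theorem 1.1(1) to a fixed partition. For the lower bound, apply Theorem 1.2(1) to each of the at most $(kM)^M\le e^{n/(2M)}$ possible batches. ∎

We have not optimized the constants, and we do not know whether $M(\mu-\gamma(M))$ converges for $q\ge3$.

### 1.3 Related work

Computing an SCS is NP-hard, even over two letters [12]. Jiang and Li [6] showed that $n$ random strings of length $n$ have expected SCS length $(q+1)n/2\pm O(n^{0.707})$. For $q=4$, the deviation was narrowed in [10] to the range from $-\sqrt{21n}$ to $3\sqrt{n\log n}$. Our results show that it is $+\Theta(\sqrt{n\log n})$. Dančík [4] gave bounds on the constants $\gamma(M)$. Elishco and Huleihel [5] proved that the periodic reference is optimal to first order for large batches under general run-length constraints. Lenz et al. [8] reduce the synthesis time by coding instead.

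More is known about longest common subsequences. Kiwi, Loebl and Matoušek [7] found the asymptotics for two strings over a large alphabet. Li, Ren and Wen [9] showed that the constant for $M$ binary strings is $\frac12+\Theta(M^{-1/2})$, which matches a counting bound. For supersequences the counting bound of [10] also has order $M^{-1/2}$. Our results show that it is not tight for any fixed alphabet.

We take two ideas from [10]: using a periodic reference together with its reverse, and comparing waiting times with uniform random variables. Our algorithm treats the choice of direction as online balancing of random vectors, as studied by Bansal and Spencer [1]. Its potential is a regularized maximum of the kind used by Pesenti and Vladu [11]; see also Wengiel [13]. The lower bound follows the general plan of chaining [2, Chapter 13]. Its main new ingredient is the fence of Section 6.2.

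### 1.4 Organization

Section 2 outlines the proofs. Section 3 treats binary strands, as a warm-up. Section 4 contains preliminaries for the lower bounds. Section 5 proves Theorem 1.1, and Section 6 proves Theorem 1.2. The appendix collects the tail bounds we use.

## 2 Proof Overview

We extend each strand to an infinite random sequence and always print greedily. Thus $S_i$ is printed at the first position $\tau_i>\tau_{i-1}$ of the reference $R$ that carries this letter. The first unprinted letter of a strand is its *pending* letter. The rest of this section is informal.

### 2.1 Upper bounds

Cut the reference into blocks of length $L$, and run through the alphabet forwards or backwards in each block. Choosing the better direction gains about $\sqrt{L/M}$ steps for the average strand. Changing direction costs $O(1)$ steps. With $L=CM$, each block therefore gains a constant, for a total of order $n/M$. The cost is determined by the slowest strand, so we choose the direction by a weighted vote that favors slow strands.

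### 2.2 Lower bounds

**Counting defects.** A *defect* is a place where the reference is not locally periodic. A reference with $D$ defects delays a typical strand by $cD$ steps. There are about $\exp(D\log(n/D))$ such references. A union bound therefore limits the saving to
$$C\sqrt{nD\log(n/D)/M}-cD.$$
This can be as large as $n\log M/M$. To remove the logarithm, we must spend only $O(1)$ bits on each defect.

**Why rounding is not enough.** Suppose defects are about $m$ apart, and round their positions to multiples of $\ell=me^{-d}$. This takes $O(d)$ bits per defect. However, rounding errors grow. If two copies of a strand are $u$ steps apart, the next defect changes their distance by a centered amount with variance of order $u+\ell$. The distance behaves like a critical branching process, and large excursions are too frequent for a union bound.

**The fence.** We only need to bound the position of a strand from below. Take a copy that follows the rounded reference, and lower it by a small amount $\eta$ per defect. We call this a *post*. The true position falls far below a post with probability about $e^{-c\eta d}$. This is still too large, since we need a bound much smaller than $e^{-d}$.

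We therefore keep $d^{3/4}$ posts one below another, so that the failure probabilities multiply. Keeping the posts apart requires further pushes. An $x\log x$ potential shows that these add only $o(1)$ per defect. The result is a *fence* that fails with probability at most $e^{-d^{3/2}}$ and costs $O(d^{-1/8})$ per defect. Its failures are rare enough to be listed explicitly.

The fence itself follows the reference at a coarser resolution. We can thus repeat the construction with $d/4$ in place of $d$, until $d$ is a constant. The losses form a geometric series, which is absorbed by the delay $cD$.

## 3 Binary Strands

In this section $q=2$. Call $t\ge2$ a *repeat* if $R_t=R_{t-1}$. Let $D_t$ be the number of repeats up to time $t$. For a strand $S$, let $P_t$ be the number of letters printed by time $t$, and let $u_t$ be the number printed at repeats. Put $w_i=1+\mathbf 1\{S_i=S_{i-1}\}$. The $w_i$ are independent with mean $3/2$.

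**Lemma 3.1.** $\sum_{i=2}^{P_t}w_i=t+2u_t-D_t+O(1)$.

*Proof.* Consider $\sum_{i=2}^{P_t+1}w_i-\mathbf 1\{S_{P_t+1}=R_t\}$. This increases by 1 at a non-repeat, by 2 at a repeat that prints, and by 0 at any other repeat. ∎

Let $\alpha$ be the probability that the pending letter equals the last reference letter. A non-repeat replaces $\alpha$ by $(1-\alpha)/2$, which halves its distance from $1/3$.

### 3.1 Upper bound on the cost

Build $R$ in blocks of $M+3$ steps. The first $M+2$ steps are non-repeats. The last is a repeat exactly when more than half of the strands would print at it.

Given the past at the start of a block, the strands would print at this repeat independently, each with probability within $2^{-M-2}$ of $1/3$. So the repeat occurs with probability at least $cM^{-1/2}(8/9)^{M/2}$. Each repeat increases the sum of $2u_t-D_t$ over the strands by at least 1.

The set of strands that would print forms a finite Markov chain from block to block. Its transition probabilities are positive and symmetric in the strands. Hence $(2u_t-D_t)/t$ converges almost surely, for every strand, to the same constant $\varepsilon\ge cM^{-5/2}(8/9)^{M/2}$. Lemma 3.1 gives $\gamma(M)\le\frac32(1+\varepsilon)^{-1}$. This proves the first inequality of Theorem 1.3.

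### 3.2 Lower bound on the cost

We may assume that $M$ is large. For a fixed $R$, let $Z_t=\mathbb E\,2^{u_t-D_t/2}$. Write $Z_t=x+y$, where $x$ is the contribution of the event that the pending letter equals $R_t$. Initially $(x,y)=(\frac14,\frac34)$. The updates are

$$(x,y)\mapsto\Big(\frac y2,\ x+\frac y2\Big)\ \text{ at a non-repeat},\qquad (x,y)\mapsto\frac{(x,\ x+y)}{\sqrt2}\ \text{ at a repeat}.$$

Now let $\alpha=x/Z_t$. A non-repeat preserves $Z_t$ and acts on $\alpha$ as before. A repeat multiplies $Z_t$ by $(1+\alpha)/\sqrt2$ and replaces $\alpha$ by $\alpha/(1+\alpha)$. So $\alpha\le\frac12$ always, and $\alpha\le\frac13$ just after a repeat.

Suppose the value just after one repeat is $\alpha$. Then the value just before the next is at most $(1-\alpha)/2$. From just after the first to just after the second, the quantity $\frac34x+y=Z_t(1-\alpha/4)$ is therefore multiplied by at most

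$$\frac{1+\frac38(1-\alpha)}{\sqrt2\,(1-\alpha/4)}\le\frac{11}{8\sqrt2}.\tag{3.1}$$

Group the repeats into maximal *clusters* in which consecutive repeats are at most $M$ apart. Before each cluster other than the first, $\alpha=\frac13+O(2^{-M})$. Its first repeat multiplies $Z_t$ by $\sqrt{8/9}+O(2^{-M})$ and leaves $\alpha=\frac14+O(2^{-M})$. If it has $i\ge1$ further repeats, then by (3.1) these multiply $Z_t$ by at most

$$\Big(\frac{15/16}{11/12}+O(2^{-M})\Big)\Big(\frac{11}{8\sqrt2}\Big)^i\le0.995^i.$$

The first cluster obeys the same overall bound up to a factor of 2. A word is determined by its first letter, the starting points of its clusters and the gaps inside them. Summing over words of length $L$ gives

$$\sum_RZ_L^M\le2^{M+1}\Big(1+2(8/9)^{M/2}\sum_{i\ge0}\big(M\cdot0.995^M\big)^i\Big)^L\le2^{M+1}\exp\big(4L(8/9)^{M/2}\big).$$

Consider the maximum, over all words of length $L\le2n$, of the sum of $2u_L-D_L$ over the strands. By Jensen's inequality, its expectation is at most $Cn(8/9)^{M/2}+O(M+\log n)$. Apply Lemma 3.1 to an SCS and sum over the strands to get

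$$\tfrac32Mn\le M\,\mathbb E\,\mathsf{cost}(\mathcal S)+Cn(8/9)^{M/2}+O(M+\log n).$$

Letting $n\to\infty$ completes the proof of Theorem 1.3. ∎

## 4 Defects and Paths

From now on $q\ge3$. In this section and in Section 6, a *reference* is a word of length at most $qn$ followed by $(0\,1\cdots q-1)^*$.

### 4.1 The delay caused by defects

A position $t\ge1$ is a *defect* if $R_{t+1},\dots,R_{t+r}$ is not a permutation of the letters allowed after $R_t$. All defects lie in the initial finite word. Let $D$ be their number, and let $A(t)$ count those in $[1,t]$. With $c_0=1/(4r^3)$, define the corrected clock

$$\Phi(t)=t-c_0A(t)+\frac1{4r}\mathbf 1\{t\text{ is a defect}\}.$$

It is positive, and its increments lie in $[\frac12,2]$.

**Lemma 4.1.** *For a fixed reference there are martingale differences $\zeta_i$, with $\zeta_i$ a function of $S_1,\dots,S_{i+1}$ and $|\zeta_i|\le C$, such that*
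$$\Phi(\tau_{i+1})-\Phi(\tau_i)\ge\mu+\zeta_i.$$
*Both sides equal $\tau_{i+1}-\tau_i$ if $[\tau_i,\tau_i+r]$ contains no defect.*

*Proof.* Write $t=\tau_i$ and $t'=\tau_{i+1}$. Rank the allowed letters by their next occurrence after $t$. The rank $\rho$ of $S_{i+1}$ is uniform on $\{1,\dots,r\}$ given the past, and $x:=t'-t-\rho\ge0$. If $[t,t+r]$ has no defect, take $\zeta_i=\rho-\mu$.

Otherwise, $A(t')-A(t)\le r+x$ gives

$$\Phi(t')-\Phi(t)\ge\rho+\tfrac12\mathbf 1\{x\ge1\}-\frac1{4r^2}+\frac{\mathbf 1\{t'\text{ defect}\}-\mathbf 1\{t\text{ defect}\}}{4r}.$$

If $t$ is a defect, then $x\ge1$ with probability at least $1/r$. If it is not, then $t'=t+\rho$ is a defect with probability at least $1/r$. In both cases the right side has conditional mean at least $\mu$. Let $\zeta_i$ be the right side minus this mean. ∎

Call the numbers $\Phi(t)$, for $t$ a defect, the *marks*. Between consecutive defects, $R$ follows one cyclic order of the alphabet. Let $\pi(y)$ be the order in force at clock time $y$, chosen arbitrarily between adjacent defects. This *profile* is a step function on $\mathbb R$ that changes only at marks. Its rounding is $\pi_\ell(y)=\pi(\ell\lfloor y/\ell\rfloor)$.

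For a cyclic order $\pi$, let $w_\pi(a,a')\in\{1,\dots,q\}$ be the number of steps from $a$ to the next $a'$. It is uniform on $\{1,\dots,r\}$ when $a'$ is a uniform allowed letter. Call $t\ge2$ *regular* if $[t-1,t+r]$ contains no defect. If $\tau_i$ is regular, then

$$\mu+\zeta_i=w_{\pi(\Phi(\tau_i))}(S_i,S_{i+1}).\tag{4.1}$$

### 4.2 Rounds and paths

Fix a large integer $m\le\sqrt n$, and put
$$N=\lfloor(n-1)/m\rfloor,\qquad W=D+n/m.$$
For $0\le s<N$, *round $s$* reveals the $m$ letters after $S_{sm+1}$. We write $\mathbb E_s$ for expectation given $S_1,\dots,S_{sm+1}$.

Let $\nu_z$ be the number of marks in $[zm,(z+1)m)$. We measure the local density of marks by

$$b(y)=\min\Big\{\sqrt m,\ 1+\sum_{z\in\mathbb Z}\nu_ze^{-|y/m-z|}\Big\}.$$

It satisfies

$$1\le b(y)\le\sqrt m,\qquad b(y')\le e^{|y-y'|/m}\,b(y).\tag{4.2}$$

If $b(y)<\sqrt m$, then at most $Cb(y)$ marks lie within $10rm$ of $y$.

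The idealized duration of round $s$, started at clock time $y$, is

$$\xi_s(y)=\mu m+\operatorname{clip}\sum_{i=0}^{m-1}\Big(w_{\pi(y+\mu i)}(S_{sm+i+1},S_{sm+i+2})-\mu\Big),$$

where clip is the projection onto $[-m^{2/3},m^{2/3}]$. Define $\xi_s^\ell$ in the same way from $\pi_\ell$. Given the past, the summands are i.i.d., bounded and symmetric. So $\xi_s(y)$ and $\xi^\ell_s(y)$ have mean $\mu m$ and variance $\Theta(m)$, and they are subgaussian at scale $C\sqrt m$.

**Lemma 4.2.** *If $\ell\ge\sqrt m$ and $y,y'$ are known before round $s$, then*
$$\mathbb E_s\big(\xi_s(y)-\xi^\ell_s(y')\big)^2\le Cb(y)\big(|y-y'|+\ell\big).$$

*Proof.* The left side is at most $Cm$. So we may assume that $b(y)<\sqrt m$ and $|y-y'|+\ell<m$. The $i$th summands agree unless a mark lies within $|y-y'|+\ell$ of $y+\mu i$. This happens for at most $Cb(y)(|y-y'|+\ell)$ indices. The differences of the summands are bounded martingale differences, and clipping is a contraction. ∎

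We will use slightly stretched versions of the clock. Let $B(y)=\frac1m\int_0^yb$. For $0\le\omega\le1$, the *$\omega$-coordinate* of $y$ is $y+\omega B(y)$. This map is 2-Lipschitz and its inverse is 1-Lipschitz. Hence (4.2) and Lemma 4.2 remain true when $b$, $\xi_s$ and $\xi_s^\ell$ are read as functions of the $\omega$-coordinate.

**Definition.** Fix a coordinate and a deterministic sequence $J_s\ge0$. A *path of depth $d$ with jumps $J$* is an adapted process with $X_0\ge0$ and
$$X_{s+1}\ge X_s+\chi_s-J_s,$$
where $\chi_s$ is known after round $s$ and satisfies:

- **(P1)** $\mathbb E_s\chi_s=\mu m$, and $\mathbb E_se^{\theta(\chi_s-\mu m)}\le e^{d^2m\theta^2}$ for all real $\theta$;
- **(P2)** $\mathbb E_s(\chi_s-\xi_s(X_s))^2\le me^{-d}\,b(X_s)$.

Below, $K_0$ is a sufficiently large constant depending only on $q$. All depths lie in $[K_0,\frac14\log m]$. In particular, $m$ is large and $me^{-d}\ge m^{3/4}$.

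**Lemma 4.3.** *For every such $d$, the process $X_s=\Phi(\tau_{sm+1})$ is a path of depth $d$ with no jumps, in the $0$-coordinate.*

*Proof.* Let $\chi_s$ be the sum of $\mu+\zeta_i$ over round $s$. Lemma 4.1 and Hoeffding's lemma give the path inequality and (P1). For (P2) it suffices to prove the bound $C\sqrt m\,b$, where $b=b(X_s)$. This is immediate if $b=\sqrt m$, so suppose that $b<\sqrt m$.

If a step leads from $t$ to $t'>t+r$, then $t,\dots,t'-r-1$ are all defects. So each step passes at most $r$ non-defects. There are at most $Cb<m$ marks within $10rm$ of $X_s$. Hence the round covers at most $(r+1)m$ positions, and its steps from irregular positions have total length at most $Cb$. By Doob's inequality,
$$V:=\max_{0\le i\le m}\big|\Phi(\tau_{sm+i+1})-X_s-\mu i\big|$$
satisfies $\mathbb E_sV\le C\sqrt m$.

By (4.1), the $i$th terms of $\chi_s$ and of the unclipped $\xi_s(X_s)$ agree unless the position is irregular or one of these $Cb$ marks lies within $V$ of $X_s+\mu i$. The expected number of disagreements is at most $C\sqrt m\,b$. The differences of the terms are bounded martingale differences, and clipping changes $\xi_s(X_s)$ by $O(1)$ in $L^2$. ∎

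**Lemma 4.4.** *There are at most $e^{CW\log m}$ references with $D$ defects. For $d\ge1$ and $\ell=me^{-d}$, they give at most $e^{CdW}$ pairs $(\pi_\ell,b)$.*

*Proof.* We use $\sum_{i\le D}\binom Ui\le x^{-D}e^{xU}$ for $0<x\le1$. Unless $t$ is a defect, $R_{t+r}$ is determined by the earlier letters. So there are at most $q^{r+D}\binom{qn}D$ references; take $x=1/m$.

The function $\pi_\ell$ changes at no more than $D$ of $2qn/\ell+2$ grid points, and takes at most $q!$ values; take $x=e^{-d}$. Finally, there are at most $2^{D+2qn/m+1}$ vectors $(\nu_z)$. ∎

## 5 Upper Bounds

### 5.1 The algorithm

The reference consists of blocks of length $L\ge3q$. Each block is a prefix of $0,1,2,\dots$ (direction $+$) or of $0,-1,-2,\dots$ (direction $-$), modulo $q$.

At the start of a block, the letters after the pending letter of each strand are unexplored. Let $w_1^\pm,w_2^\pm,\dots$ be their waiting times in the two directions. The pairs $(w_i^+,w_i^-)$ are i.i.d., and both entries are uniform on $\{1,\dots,r\}$. The difference $w_i^+-w_i^-$ is symmetric. It is not identically zero, because $q\ge3$.

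The pending letter is printed at some step $t_0\le q$ of the block. The number of letters printed in the block is
$$P=\min\{i:\ t_0+w_1+\dots+w_i>L\},$$
where $w_i$ refers to the chosen direction. With $L_0=\lfloor L/q\rfloor-1\ge L/(3q)$, we have $L_0<P\le L$ in either direction. The algorithm inspects only the first $L_0$ pairs of each strand. So the letters after the new pending letter are again unexplored.

Put $\delta=\sum_{i\le P}(w_i-\mu)$, so that $L-\mu P\le q+\delta$. Let $x_j$ be the sum of the values $\delta$ of strand $j$ over the blocks so far. After $t$ blocks,

$$tL-\mu\cdot(\text{number of printed letters of strand }j)\le qt+x_j.\tag{5.1}$$

For parameters $a\ge2$ and $\kappa\ge\sqrt L$, define

$$f(y)=\int_{-\infty}^y\Big(1+\frac{\max\{-v,0\}}{a\kappa}\Big)^{-a}dv,\qquad F(x)=\min_z\Big\{z+\sum_{j=1}^Mf(x_j-z)\Big\}.$$

Since $f(y)\ge\max\{y,0\}$, we have $F(x)\ge\max_jx_j$. The choice $z=a\kappa(M^{1/a}-1)$ gives $F(0)\le2a\kappa M^{1/a}$. At a minimizer $z$, the weights $p_j=f'(x_j-z)$ sum to 1.

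Let $U_j^\pm=\sum_{i\le L_0}(w_i^\pm-\mu)$ for strand $j$. **The algorithm chooses the direction that minimizes $\sum_jp_jU_j^\pm$.**

**Lemma 5.1.** *Given the past, the expected change of $F$ in one block is at most*
$$-c_1\sqrt L\,\|p\|_2+C_1\frac L\kappa\|p\|_2^{2/a},$$
*where $c_1,C_1>0$ depend only on $q$.*

*Proof.* The function $\log f'$ is $(1/\kappa)$-Lipschitz, and $f''\le(f')^{1+1/a}/\kappa$. Keeping $z$ fixed, Taylor's theorem gives

$$F(x+\delta)-F(x)\le\sum_jp_j\delta_j+\frac1\kappa\sum_jp_j^{1+1/a}\delta_j^2e^{2|\delta_j|/\kappa}.$$

By optional stopping, the terms of $\delta_j$ after the first $L_0$ have total mean zero, given the inspected pairs. So the first sum has mean

$$\mathbb E\min_\pm\sum_jp_jU_j^\pm=-\tfrac12\,\mathbb E\Big|\sum_jp_j(U_j^+-U_j^-)\Big|\le-c_1\sqrt L\,\|p\|_2,$$

by the fourth moment bound in Appendix A.

Next, $|\delta_j|$ is at most the largest absolute partial sum of $w_i^\pm-\mu$ up to time $L$, over both signs. This maximum is subgaussian at scale $C\sqrt L$, so $\mathbb E\,\delta_j^2e^{2|\delta_j|/\kappa}\le CL$. Finally, Jensen's inequality gives $\sum_jp_j^{1+1/a}\le(\sum_jp_j^2)^{1/a}$. ∎

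### 5.2 Proof of Theorem 1.1

For $0<\sigma\le1$, take $\kappa=C_2\sqrt L\,\sigma^{2/a-1}$ with $C_2=\max\{1,2C_1/c_1\}$. The bound in Lemma 5.1 is then at most

$$c_1\sqrt L\Big(-\|p\|_2+\tfrac12\max\{\|p\|_2,\sigma\}\Big).\tag{5.2}$$

Let $T$ be the number of blocks needed to print $n$ letters of every strand. Then $n/L\le T\le n/L_0+1$, and some strand has printed at most $n+L$ letters after $T$ blocks. Suppose that (5.2) is always at most $\Delta$. By (5.1) and optional stopping,

$$\mathbb E\,\mathsf{cost}(\mathcal S)\le L\,\mathbb ET\le\mu(n+L)+Ca\sqrt L\,\sigma^{-1}(M\sigma^2)^{1/a}+(q+\Delta)\,\mathbb ET.\tag{5.3}$$

For part (1), take $a=2$ and $\sigma=M^{-1/2}\le\|p\|_2$. Let $L$ be a constant multiple of $M$, large enough that we may take $\Delta=-(q+1)$. Then (5.3) is at most $\mu n+CM-n/L$.

For part (2) with $M\le n$, take
$$L=\lceil\sqrt n\rceil,\qquad a=2+\log(M/\sqrt n),\qquad\sigma^2=a/\sqrt n.$$
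We may take $\Delta=C\sqrt a$. Also $T\le C\sqrt n$ and $(M\sigma^2)^{1/a}\le C$. So (5.3) is at most $\mu n+C\sqrt{na}$.

For $M>n$, the periodic reference has expected cost at most $\mu n+C\sqrt{n\log M}$, by Hoeffding's inequality as in [10]. This suffices because $\log M\le2\log(M/\sqrt n)$. ∎

## 6 Lower Bounds

We use the notation of Section 4. The next proposition replaces the $e^{CW\log m}$ references with $D$ defects by a much shorter list.

**Proposition 6.1.** *Let $K\ge K_0$, $e^{16K}\le m\le\sqrt n$ and $M\le me^K$. For each $D$ there is a deterministic list of at most $e^{CKW}$ entries. An entry consists of integers $h^1,\dots,h^M\ge0$ with $\sum_jh^j\le c_0W/8$, and random variables $\Theta^1,\dots,\Theta^M$. The following hold.*

1. *Each $\Theta^j$ depends only on strand $j$ and is a sum of $N$ martingale differences. These are bounded by $m^{3/4}$, and their conditional moment generating functions are at most $e^{K^2m\theta^2}$.*
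2. *If $h^j=0$ and $W\le K^4n/m$, then the sum of their conditional variances lies in $[cn,Cn]$.*
3. *With probability at least $1-e^{-n/m}$, every common supersequence of length $L\le qn$, with any number $D$ of defects, has an entry in the list for $D$ such that*
$$L\ge\mu n+\tfrac12c_0W-Cn/m+\Theta^j-2mh^j\quad\text{for all }j.\tag{6.1}$$

We prove this in Sections 6.1 and 6.2. First we deduce the theorem.

*Proof of Theorem 1.2.* Suppose that the proposition applies and $M\ge m$. By property 1, each entry satisfies
$$\mathbb P\Big\{\sum_{j\le m}\Theta^j\le-x\Big\}\le\exp\Big(-\frac{x^2}{4K^2mn}\Big).$$
Take $x=C\sqrt{K^3mnW}$, and use a union bound over all entries and all $D$. Then average (6.1) over $j\le m$. With probability at least $1-2e^{-n/m}$, every common supersequence of length $L\le qn$ satisfies

$$L\ge\mu n+\tfrac14c_0W-Cn/m-C\sqrt{K^3Wn/m}\ \ge\ \mu n+\tfrac18c_0W-CK^3n/m.\tag{6.2}$$

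**Small batches.** Take $m=M$ and $K=K_0$ in (6.2). If $M<e^{16K_0}$, the claim is trivial for a large enough $C$.

**Large batches.** First let $C\sqrt n\le M\le n^2$. Put
$$m=\lfloor\sqrt n\rfloor,\qquad K=\min\big\{\log(M/m),\ \tfrac1{16}\log m\big\}.$$
Then $K\ge c\log(M/\sqrt n)$, and $K$ exceeds any given constant if the constant $C$ in the theorem is large. Discard strands so that $M=\lfloor me^K\rfloor$. Let $\lambda=c'\sqrt K$ for a small constant $c'$.

Suppose that the SCS has length at most $\mu n+\lambda\sqrt n$, and that (6.1) and (6.2) hold. By (6.2), $W\le K^4n/m$. So at least $M/2$ indices of its entry have $h^j=0$. By (6.1), all of these have $\Theta^j<2\lambda\sqrt n$.

For a fixed entry, property 2 and Lemma A.1 show that each of these inequalities fails with probability at least $e^{-K/2}$, independently over $j$. They all hold with probability at most $\exp(-me^{K/2}/4)$. There are at most $\exp(CK^5m)$ entries with $W\le K^4n/m$. A union bound leaves probability at most $e^{-\sqrt n}$, as required.

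For $n^2<M\le e^n$, the argument of [10] applies. For a fixed reference, $\tau_n$ is at least the sum of $n-1$ independent uniform ranks. By Lemma A.1, it exceeds $\mu n+c\sqrt{n\log M}$ with probability at least $M^{-1/4}$. A union bound over words of length $qn$ gives failure probability at most $q^{qn}\exp(-M^{3/4})\le e^{-n}$. ∎

### 6.1 Proof of Proposition 6.1

We will repeatedly apply the following lemma, whose proof is in Section 6.2.

**Lemma 6.2 (Fence).** *Fix a reference, an $\omega$-coordinate and $d\in[4K_0,\frac14\log m]$. Put $\ell=me^{-d}$. Group the rounds into cells of $\lceil m/d^4\rceil$ consecutive rounds; the last cell may be shorter. There is a number $\Gamma=\Gamma(m,d)\le me^{-d/3}$ and a rule that computes a process $Z[J]$, with $Z[J]_0=0$, from the strand and a jump sequence $J$. The rule depends on the reference only through $(\pi_\ell,b)$, and it has two properties.*

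**(a)** *For deterministic $J$, the process $Z=Z[J]$ is adapted and satisfies*
$$Z_{s+1}\ge Z_s+\chi_s-C_*d^{-1/8}b(Z_s)-J_s.$$
*Here $C_*$ depends only on $q$, $|\chi_s-\mu m|\le m^{3/4}$, and (P1) and (P2) hold for $\chi$ and $Z$ at depth $d/4$.*

**(b)** *Let $X$ be a path of depth $d$ with jumps $J$. There are random integers $h_u\ge0$, one for each cell $u$, computed from $X$, $J$, the strand and the rule, such that*
$$Z[J+J']_N\le X_N\qquad\text{and}\qquad\mathbb E\exp\Big(d^{3/2}\sum_uh_u\Big)\le\exp\big(2e^{-d^{3/2}}\cdot\#\text{cells}\big).$$
*Here $J'$ equals $\Gamma+mh_u$ in the last round of cell $u$, and is zero in other rounds.*

**Levels.** Let $d_i=4^{I-i}K$ for $0\le i\le I$, where $I$ is maximal subject to $d_0\le\frac14\log m$. Then $I\ge1$ and $d_0\ge\frac1{16}\log m$. Put $\ell_i=me^{-d_i}$, $\omega_0=0$ and $\omega_{i+1}=\omega_i+7C_*d_i^{-1/8}$. Thus $\omega_I\le CK^{-1/8}\le1$.

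Passing from the $\omega_i$-coordinate to the $\omega_{i+1}$-coordinate removes the drift in (a). To see this, view $B$ as a function of the $\omega_i$-coordinate. Its derivative lies between $b/(2m)$ and $m^{-1/2}$. Property (a) gives $Z_{s+1}\ge Z_s+m/2-J_s$. By (4.2),
$$B(Z_{s+1})-B(Z_s)\ge b(Z_s)/7-m^{-1/2}J_s.$$
So $Z[J]$, read in the $\omega_{i+1}$-coordinate, is a path of depth $d_{i+1}$ with jumps $(1+m^{-1/2})J$.

**Descriptions.** Fix $D$. A *description* at level $i$ specifies a path of depth $d_i$ for each strand, in the $\omega_i$-coordinate.

- At level 0, it is a reference with $D$ defects. The paths are those of Lemma 4.3.
- At level $i+1$, it consists of the pair $(\pi_{\ell_i},b)$ of such a reference, and arrays $h^{(0)},\dots,h^{(i)}$ of nonnegative integers. The array $h^{(i)}$ is indexed by the strands and the cells at depth $d_i$. Its sum is at most $\bar h_i:=C_3d_i^{-1/2}W$, with $C_3$ chosen below.

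If a strand has jumps $J$ at level $i$, its path at level $i+1$ is $Z[J+J']$, read in the new coordinate. Here $J'$ is formed from $h^{(i)}$. The jumps depend only on the arrays, so the description determines the paths. They are paths for every reference consistent with the description.

**Counting.** The array $h^{(i)}$ has at most $U_i:=2d_i^4e^KW$ positions, because $n\ge m^2$ and $M\le me^K$. The number of choices for it is at most
$$\big(e(1+U_i/\bar h_i)\big)^{\bar h_i}\le\exp\big(CC_3\,d_i^{-1/2}(K+\log d_i)W\big).$$
The product over all levels is at most $\exp(CC_3\sqrt K\,W)\le e^{KW}$, if $K_0$ is large in terms of $C_3$.

By Lemma 4.4, there are therefore at most $e^{C_4d_iW}$ choices of a level-$i$ description together with a rounding $\pi_{\ell_i}$ of the same reference. The constant $C_4$ does not depend on $C_3$. Set $C_3=C_4+2$.

**Moving up one level.** Fix one of these choices with $i<I$, and apply Lemma 6.2(b) to each strand. By independence and Markov's inequality, the resulting array has sum greater than $\bar h_i$ with probability at most
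$$\exp\big(-C_3d_iW+2e^{-d_i^{3/2}}U_i\big)\le e^{-(C_4+1)d_iW}.$$
The sum over all choices, all $i$ and all $D$ is at most $\sum_{i,D}e^{-d_i(D+n/m)}\le e^{-n/m}$.

Work outside this exceptional event. Start from any reference, and at each level append the realized array to the description. Every array is within its budget. In the original clock, no endpoint increases from one level to the next. We thus reach a level-$I$ description whose endpoints are at most the true values $\Phi(\tau_{Nm+1})$.

**The list.** The entries are the level-$I$ descriptions. Let $h^j$ be the sum of all array entries that belong to strand $j$. Let $\Theta^j=\sum_s(\chi_s-\mu m)$ for its path $X$. Then $\sum_jh^j\le CK^{-1/2}W\le c_0W/8$, and property 1 follows from (a).

Since $(1+m^{-1/2})^I\le2$, the jumps of strand $j$ satisfy
$$\sum_sJ_s\le2mh^j+2\sum_i\frac{2d_i^4n}{m^2}\,me^{-d_i/3}\le2mh^j+\frac nm.$$
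Hence $X_N\ge\mu n+\Theta^j-2mh^j-Cn/m$.

For a common supersequence of length $L$, we have $\Phi(L)\le L-c_0D+1$ and $B(\Phi(L))\le CW$. Its description therefore satisfies
$$X_N\le\Phi(L)+\omega_IB(\Phi(L))\le L-\tfrac12c_0W+2n/m.$$
The last two inequalities give property 3.

If $h^j=0$, then every jump is at most $m/4$, so $X$ advances by at least $m$ in each round. The definition of $b$ gives $\sum_sb(X_s)\le CW$. If also $W\le K^4n/m$, then (P2) yields
$$\sum_s\mathbb E_s(\chi_s-\xi_s(X_s))^2\le CK^4e^{-K}n.$$
Each $\xi_s(X_s)$ has conditional variance $\Theta(m)$. So property 2 follows when $K_0$ is large. ∎

### 6.2 Proof of Lemma 6.2

Set
$$\varepsilon=d^{-1/8},\qquad\Lambda=\varepsilon d/8,\qquad p=\lceil d^{3/4}\rceil,\qquad\eta=C_5\varepsilon,$$
$$G=me^{-d/2},\qquad G'=Ge^{\Lambda},\qquad T=Ge^{2\Lambda},\qquad\Gamma=pG'.$$
The constant $C_5$ is chosen in Claim 6.3. Note that $\ell\ge m^{3/4}$, $G\ge m^{7/8}$ and $\Gamma\le me^{-d/3}$.

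Let $H$ be the continuously differentiable convex function that vanishes on $(-\infty,G]$, has $H'(g)=\log(g/G)/\Lambda$ on $[G,G']$, and has slope 1 on $[G',\infty)$.

**The rule.** The state consists of posts $Y^0>Y^1>\dots>Y^p$ and a timer $t\in[0,T)$. The gaps $g_a=Y^{a-1}-Y^a$ lie in $[G,G']$. Initially $Y^0=0$, all gaps equal $G$, and $t=0$. The output is

$$Z=Y^0-\sum_{a=1}^pH(g_a)-\Gamma t/T.$$

Every post lies within $2\Gamma$ of $Z$. Write $b_s=b(Z_s)$ and $b_s^*=\min\{b_s,e^{2d}\}\le T$. Round $s$ has three steps.

1. *Move.* Put $\hat Y^a=Y^a+\xi_s^\ell(Y^a)-\eta b_s-J_s$ and $\hat g_a=\hat Y^{a-1}-\hat Y^a$.
2. *Respace.* The new gaps are the projections of the $\hat g_a$ onto $[G,G']$. The new top post is $\hat Y^0-\sum_a(\hat g_a-G')_+$.
3. *Reset.* Add $b_s^*$ to the timer. If it reaches $T$, subtract $T$ from it and lower all posts by $\Gamma$.

Steps 2 and 3 never raise a post. Step 2 preserves $Y^0-\sum_aH(g_a)$. At a reset, lowering the posts and reducing the timer have opposite effects on $Z$. Consequently,

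$$Z_{s+1}-Z_s=V_s-\eta b_s-\Gamma b_s^*/T-J_s,\qquad V_s:=\xi_s^\ell(Y^0)-\sum_a\big(H(\hat g_a)-H(g_a)\big).\tag{6.3}$$

*Proof of (a).* The change $\hat g_a-g_a$ is centered and has absolute value at most $2m^{2/3}\le g_a/2$. By Lemma 4.2 and (4.2), its variance is at most $Cb_sg_a$. On $[g_a/2,\infty)$ we have $H''\le2/(\Lambda g_a)$. Therefore
$$0\le\mathbb E_s\big(H(\hat g_a)-H(g_a)\big)\le Cb_s/\Lambda.$$
Put $\chi_s=\mu m+V_s-\mathbb E_sV_s$. By (6.3), the downward drift is at most
$$\big(Cp/\Lambda+\eta+pe^{-\Lambda}\big)b_s\le C_*d^{-1/8}b_s.$$

Since $H$ is 1-Lipschitz, $|V_s-\mu m|\le3\sum_a|\xi_s^\ell(Y^a)-\mu m|$. So $|\chi_s-\mu m|\le Cpm^{2/3}\le m^{3/4}$, and $\chi_s-\mu m$ is subgaussian at scale $Cp\sqrt m$. This gives (P1) at depth $d/4$.

Finally, $|V_s-\xi_s(Z_s)|\le|\xi^\ell_s(Y^0)-\xi_s(Z_s)|+\sum_a|\hat g_a-g_a|$. Lemma 4.2 gives
$$\mathbb E_s(\chi_s-\xi_s(Z_s))^2\le\mathbb E_s(V_s-\xi_s(Z_s))^2\le Cp^2\Gamma b_s\le me^{-d/4}b_s,$$
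which is (P2). ∎

*Proof of (b).* Now let $\chi_s$ denote the increments in the definition of the path $X$. Run the rule with jumps $J$. At the end of cell $u$, lower all posts by a further $\Gamma+mh_u$, where $h_u\ge0$ is the least integer that makes $Y^0\le X$. The resulting process is $Z[J+J']$. We have $Y^0\le X$ at the start of every cell, and $Z_N\le Y^0_N\le X_N$.

It remains to show that, given the past at the start of a cell,

$$\mathbb P\{h_u\ge i\}\le\exp(-2id^{3/2})\qquad\text{for all }i\ge1.\tag{6.4}$$

Indeed, (6.4) bounds the conditional mean of $\exp(d^{3/2}h_u)$ by $1+2e^{-d^{3/2}}$.

Let $v_s^a=Y_s^a-X_s$ be the amount by which $X$ lies below post $a$. The jumps $J_s$ cancel, so

$$v_{s+1}^a\le\hat v_{s+1}^a:=v_s^a-\eta b_s+\delta_s^a,\qquad\delta_s^a:=\xi_s^\ell(Y_s^a)-\chi_s.\tag{6.5}$$

The $\delta_s^a$ are martingale differences, subgaussian at scale $Cd\sqrt m$.

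If $h_u\ge i\ge2$, then the sum of $\delta_s^0$ over the cell exceeds $(i-1)m$. A cell has at most $2m/d^4$ rounds, so this has probability at most $\exp(-c(i-1)^2d^2)$. This proves (6.4) for $i\ge2$.

For $i=1$ we use all the posts. Let $\psi$ vanish on $(-\infty,0]$, with $\psi'(0)=0$ and $\psi''(v)=(\ell+v)^{\varepsilon-1}$ for $v>0$. Then

$$(\ell+v_+)^\varepsilon=\varepsilon\psi'(v)+\ell^\varepsilon,\qquad\psi(G/2)\ge G^{1+\varepsilon}/8.\tag{6.6}$$

**Claim 6.3.** *If $C_5$ is large enough and $v_s^a\le G/2$, then*
$$\mathbb E_s\psi(\hat v_{s+1}^a)\le\psi(v_s^a)+Cb_s^*\ell^\varepsilon.$$

*Proof.* Write $v=v_s^a-\eta b_s$ and $\delta=\delta_s^a$, and note that $\eta b_s\le\ell$. Expand $\psi(v+\delta)$ about $v$. The linear term has mean zero.

On $\{|\delta|>\ell/2\}$ the remainder is at most $\ell^{\varepsilon-1}\delta^2$. Since $\ell\ge m^{3/4}$, the subgaussian tail bounds its contribution by $\ell^{\varepsilon}$.

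On $\{|\delta|\le\ell/2\}$ the remainder vanishes if $v\le-\ell$. Otherwise it is at most $(\ell+v_+)^{\varepsilon-1}\delta^2$. In that case $|v_s^a|\le v_++2\ell$ and $|X_s-Z_s|\le m$. Lemma 4.2, (P2) and the subgaussian bound then give
$$\mathbb E_s\delta^2\le C\min\{b_s(\ell+v_+),\ d^2m\}\le Cb_s^*(\ell+v_+).$$

By (6.6), we obtain
$$\mathbb E_s\psi(v+\delta)\le\psi(v)+Cb_s^*\big(\varepsilon\psi'(v)+\ell^\varepsilon\big),$$
with $C$ independent of $C_5$. Convexity gives $\psi(v)\le\psi(v_s^a)-\eta b_s\psi'(v)$. Take $C_5\ge C$. ∎

Cut the cell into *segments*, ending a segment at each reset and at the end of the cell. There are at most $2+me^{2d}/T\le e^{3d}$ segments. Within each, $\sum_sb_s^*\le2T$. At the end of each, the posts are lowered by at least $\Gamma$, not counting the term $mh_u$. Call a segment *bad* if it starts with $v^0\le0$ and has $v^0>0$ after this lowering. If no segment is bad, then $h_u=0$.

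We first exclude the event that some $\delta_s^a$ in the cell exceeds $G/2$. Its probability is at most
$$(p+1)m\exp\big(-cG^2/(d^2m)\big)\le e^{-\sqrt m}.$$

Consider a segment that starts with $v^0\le0$. Declare post 0 *current*. Whenever the current post $a<p$ has $\hat v^a>G/2$, say that it is *breached*, and make post $a+1$ current. Outside the excluded event, $\hat v^a\le G$ at a breach. The gaps are at least $G$, so the next post starts with $v^{a+1}\le0$.

Suppose that a post becomes current with $v^a\le0$. Apply Claim 6.3 and (6.5) until it is breached or the segment ends. By optional stopping and (6.6), the conditional probability of a breach is at most

$$\frac{CT\ell^\varepsilon}{\psi(G/2)}\le C\,\frac TG\Big(\frac\ell G\Big)^{\varepsilon}=Ce^{2\Lambda-4\Lambda}\le e^{-\Lambda}.$$

Conditioning successively, the probability of $p$ breaches in the segment, outside the excluded event, is at most $e^{-p\Lambda}$.

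If there are fewer than $p$ breaches, then the post that is current during the last round has index $a\le p-1$ and $\hat v^a\le G$. After the lowering by $\Gamma$,
$$v^0\le v^a+aG'\le G-\Gamma+(p-1)G'\le0,$$
so the segment is not bad. Since $p\Lambda\ge d^{13/8}/8$, we conclude that
$$\mathbb P\{h_u\ge1\}\le e^{-\sqrt m}+\exp\big(3d-d^{13/8}/8\big)\le\exp(-2d^{3/2}).$$
This proves (6.4), and with it Lemma 6.2. ∎

## A Standard Tail Bounds

A random variable $X$ is *subgaussian at scale $\sigma$* if $\mathbb Ee^{X^2/\sigma^2}\le2$. For $\xi_s$ and $\xi_s^\ell$, we apply the term after subtracting the mean. The least such $\sigma$ is a norm, and centering increases it by at most a constant factor. A centered variable of scale $\sigma$ satisfies $\mathbb Ee^{\theta X}\le e^{C\sigma^2\theta^2}$ for all $\theta$. The largest absolute partial sum of $t$ martingale differences, each conditionally of scale $\sigma$, has scale $C\sigma\sqrt t$. See [2] for background.

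Let $X_i$ be i.i.d., bounded, centered and nondegenerate. Then $\mathbb E|\sum_ia_iX_i|\ge c\|a\|_2$, where $c$ depends only on their law. This follows from the fourth moment bound $\mathbb E|X|\ge(\mathbb EX^2)^{3/2}/(\mathbb EX^4)^{1/2}$.

**Lemma A.1.** *Let $\Theta$ be a finite sum of martingale differences bounded by $\beta$. Suppose that the sum $V$ of their conditional variances always lies in $[\alpha n,\alpha'n]$, where $\alpha>0$. There are $c,C>0$, depending only on $\alpha$ and $\alpha'$, such that*
$$\mathbb P\{\Theta\ge\lambda\sqrt n\}\ge e^{-C\lambda^2}\qquad\text{whenever }C\le\lambda\le c\sqrt n/\beta.$$

*Proof.* Call the differences $\Delta_s$, and put $\theta=2\lambda/(\alpha\sqrt n)\le1/(2\beta)$. Let $\mathbb Q$ have density $\prod_s(1+\theta\Delta_s)\le e^{\theta\Theta}$ with respect to $\mathbb P$. Under $\mathbb Q$, the variable $\Theta-\theta V$ is a sum of martingale differences with variance at most $2\alpha'n$. By Chebyshev's inequality, $|\Theta-\theta V|\le\lambda\sqrt n$ with $\mathbb Q$-probability at least $\frac12$. On this event $\lambda\sqrt n\le\Theta\le C\lambda\sqrt n$, so the density is at most $e^{C\lambda^2}$. ∎
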